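\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oa}[1][3]{\overline{\mathcal A}_{#1}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\oE}{\overline{\operatorname{Eff}}}
\newcommand{\si}[1]{\sigma_{#1}}
\newcommand{\osi}[1]{\overline{\sigma}_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Nef classes and extremal surfaces on $\oa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grushevsky and Hulek found five extremal effective rays of the cone of
surfaces on the toroidal compactification $\oa$ of the moduli space of
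principally polarized abelian threefolds. We give a short proof of their
theorem by bounding the self-intersections of the boundary components of a
level cover. The same bounds show that the five surfaces generate the
pseudoeffective cone, as they conjectured.
\end{abstract}

\maketitle

\section*{Introduction}

The classes of $k$-dimensional subvarieties of a complex projective variety $X$
span a convex cone $\Eff_k(X)\subset H_{2k}(X,\RR)$, with closure $\oE_k(X)$.
An effective class is an \emph{extremal effective ray} if, whenever it is a sum
of two effective classes, both are proportional to it. We call a class in
$H^{2k}(X,\RR)$ \emph{nef} if it is non-negative on $\Eff_k(X)$.

On moduli spaces of curves, extremal cycles of higher codimension have been
found by Chen and Coskun \cite{CC}, Blankers \cite{Bl} and Choi \cite{Ch},
among others. For abelian varieties the case of curves is well understood. Let
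$L$ be the Hodge class and $D$ the boundary of the perfect cone
compactification $\oa[g]$, and put $M:=12L-D$. Then $L$ and $M$ span the cone
of nef divisors. This is due to Hulek \cite{Hu} for $g=2,3$ and to
Shepherd-Barron \cite{SB} in general.

\smallskip
This paper concerns surfaces on $\oa$, which were studied by Grushevsky and
Hulek \cite{GH}. Let $N:\oa[a]\times\oa[b]\to\oa[a+b]$ denote the product map,
and fix a point $B\in\oa[1]$. In $\oa[2]$ consider the curve
$C_A:=N(B\times\oa[1])$ and a fiber $C_F$ of $\partial\oa[2]\to\oa[1]$. Put
$$
 S_A:=N(\oa[1]\times C_A),\qquad S_F:=N(\oa[1]\times C_F),\qquad
 S_D:=N(B\times\partial\oa[2]).
$$
Let $\osi{K3+1}$ and $\osi{C4}$ be the closures of the two toroidal strata of
dimension two.

\begin{thm}[Main theorem; Grushevsky--Hulek \cite{GH}]\label{thm:main}
Each of $S_A$, $S_F$, $S_D$, $\osi{K3+1}$ and $\osi{C4}$ is an extremal
effective ray of $\Eff_2(\oa)$.
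\end{thm}

The proof in \cite{GH}, the only earlier one we know of, uses the intersection
theory of several auxiliary spaces and the exact classes of the five surfaces.
It then treats the surfaces in three separate arguments, which rely on torus
actions, on the exceptional locus of $M$ \cite{SB2}, and on a criterion for
contracted cycles \cite{Bl}.

We use none of these, and instead write down the supporting hyperplanes. On a
level cover we have $D=\sum D_i$, and we put $Q:=\sum D_i^2$ and
\begin{equation}\label{eq:G}
 G_1:=7M^2-Q,\qquad G_2:=M^2+8LM+Q,\qquad G_3:=5M^2+Q.
\end{equation}
The key point is that \emph{both $M+D_i$ and $M-D_i$ are nef on $D_i$}. This
bounds $Q$ from both sides on an arbitrary surface, and it leads to the nefness
of the classes \eqref{eq:G}. Theorem~\ref{thm:main} is then linear algebra. So
is the following stronger statement, whose first sentence is the main
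conjecture of \cite{GH}.

\begin{thm}\label{thm:cone}
The cone $\oE_2(\oa)$ equals $\Eff_2(\oa)$ and is generated by the five
surfaces above. The nef classes in $H^4(\oa,\RR)$ form the cone generated by
$L^2$, $LM$, $G_1$, $G_2$ and $G_3$.
\end{thm}

\begin{rem}
In terms of the class $\beta_2=\sum_{i<j}D_iD_j$ used in \cite{GH} we have
$Q=D^2-2\beta_2$. Thus $G_1/2$ and $G_2/2$ are the classes $F_1$ and $F_2$
conjectured there to be nef. The dual form of the conjecture in the arXiv
version of \cite{GH} has $M^2$ in place of $G_3$. This has to be corrected:
$12M^2=G_1+G_3$ is not extremal.
\end{rem}

Several ingredients come from earlier work. Hulek \cite{Hu} reduces questions
about curves on $\oa$ to Faber's results on $\oM_3$. He also uses theta
functions with rational characteristics to control the normal bundle of the
boundary, following ideas of Weissauer. Lemmas~\ref{lm:H} and~\ref{lm:theta}
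adapt these two arguments. The nef class pulled back from genus two to a
boundary component is used in \cite{GH} to treat $S_D$, and the relevance of
$10L-D$ is pointed out in the closing remarks there.

\subsection*{Outline of the paper}
Section~\ref{sec:strat} fixes notation and states the results we quote.
Section~\ref{sec:product} deals with surfaces in the locus of products. In
Section~\ref{sec:classes} we find the classes of the five surfaces up to
positive factors, which is all we need. Section~\ref{sec:boundary} provides the
nef divisors on the boundary, and Section~\ref{sec:extremal} contains the
proofs of both theorems.

\section{The stratification of $\oa$}\label{sec:strat}

Fix $n\ge3$. For $g\le 3$ let $X_g$ be the level $n$ cover of $\oa[g]$, and put
$X:=X_3$. These are smooth projective varieties whose boundary has simple
normal crossings; see \cite{Ig,Ts} and \cite[\S\S2--3]{Hu} for what follows.
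The cover is branched to order $n$ along the boundary. We therefore let $D_i$
denote \emph{$n$ times} an irreducible boundary component, so that $D$ pulls
back to $\sum D_i$. As a subvariety, $D_i$ always means the support.

The class $Q=\sum D_i^2$ is invariant under the deck group, and so it descends
to $H^4(\oa[g],\RR)$. The intersection numbers of a surface in $\oa$ agree, up
to one positive factor, with those of any irreducible component of its preimage
in $X$. Hence all computations can be done on $X$, with no counting of
automorphisms.

The cones of the fan in genus three are the $\operatorname{GL}(3,\ZZ)$-translates
of the faces of the cone generated by the squares of
$$
 x_1,\quad x_2,\quad x_3,\quad x_1-x_2,\quad x_1-x_3,\quad x_2-x_3.
$$
Any linearly independent subset of these six forms extends to a $\ZZ$-basis.
The boundary components through a point of $X$ correspond to the generators
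$y^2$ of the cone of that point. Globally, the components are labeled by the
primitive vectors of $(\ZZ/n\ZZ)^6$ up to sign, and $y^2$ has label $\pm y$
modulo $n$. In particular, the generators of one cone have distinct labels. Up
to equivalence there is one cone with one generator and one with two. Those
with three or four generators are:
$$
\begin{array}{l|l}
\text{cone}&\text{generated by the squares of}\\ \hline
\si{K3}&x_1,\ x_2,\ x_1-x_2\\
\si{1+1+1}&x_1,\ x_2,\ x_3\\
\si{K3+1}&x_1,\ x_2,\ x_1-x_2,\ x_3\\
\si{C4}&x_1,\ x_3-x_1,\ x_2-x_3,\ -x_2
\end{array}
$$
The class $L$ comes from the Satake compactification. It is therefore trivial
on the strata of the last three cones, which map to a point there.

We quote the following results.
\begin{enumerate}
\item[(A)] The space $H^4(\oa,\RR)$ has dimension four \cite{HT}.

\item[(B)] For $g=2,3$ the nef cone of $\oa[g]$ is spanned by $L$ and $M$
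\cite[Thm.~0.1]{Hu}, so $L+M$ is ample. On $\oa[1]$ we have $M=0$.

\item[(C)] The Torelli map extends to a surjective morphism $t:\oM_3\to\oa$
with $t^*L=\lambda$ and $t^*D=\delta_0$; see \cite[\S2]{Hu}. It sends
$\Delta_1$ into $N(\oa[1]\times\oa[2])$. The class
$10\lambda-\delta_0-2\delta_1$ is nef on $\oM_3$ \cite[Thm.~3.4]{Fa}.

\item[(D)] For $g=2,3$, each boundary component $D_i$ of $X_g$ has a morphism
$p_i:D_i\to X_{g-1}$ that extends the universal abelian variety and satisfies
$p_i^*L=L$. If $D_i$ corresponds to $x_1^2$, then $p_i$ is given on the fans by
setting $x_1=0$. See \cite[\S4]{Ts} and \cite[\S3]{Hu}.

\item[(E)] On $\oa[2]$ we have $M(M-2L)=0$ \cite[\S2]{vdG}. Indeed, the divisor
of Igusa's cusp form of weight $10$ represents $M-2L=10L-D$ by a cycle
supported on $N(\oa[1]\times\oa[1])$, where $M$ is trivial.
\end{enumerate}

Setting $x_1=0$ sends every other generator of a cone through $x_1^2$ to a
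generator in genus $g-1$. Thus $p_i^*D=\sum_{j\ne i}D_j|_{D_i}$, that is,
\begin{equation}\label{eq:p}
 (M+D_i)|_{D_i}=p_i^*M.
\end{equation}

\section{The intersection theory on $\oa[1]\times\oa[2]$}\label{sec:product}

Let $P\subset X$ be the preimage of $N(\oa[1]\times\oa[2])$. It is the union of
the translates, under the deck group, of the image of the lifted product map
$N:X_1\times X_2\to X$. We write $L'$ for the Hodge class of the first factor,
and $L''$, $M''$ for the classes on the second.

\begin{prop}\label{prop:product}
On $X_1\times X_2$ we have
$$
 N^*L=L'+L'',\qquad N^*M=M'',\qquad N^*Q=-5(M'')^2=-10L''M''.
$$
The classes $G_1$, $G_2$ and $G_3$ are non-negative on every surface in $P$.
\end{prop}

\begin{proof}
The Hodge bundle of a product is a direct sum, which gives the first formula.
The nonzero divisors $N^*D_i$ are the pullbacks of the boundary components of
the two factors, each occurring once. So $M$ and $Q$ pull back to the sums of
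the corresponding classes on the factors. Both classes vanish on the curve
$X_1$. On $X_2$, formula \eqref{eq:p} reads $(M+D_i)|_{D_i}=0$, and with (E)
this gives
$$
 Q=\sum D_i^2=-MD=M^2-12LM=-5M^2.
$$
Substituting into \eqref{eq:G}, we get
$$
 N^*G_1=12(M'')^2,\qquad N^*G_2=8L'M'',\qquad N^*G_3=0.
$$
Products of nef divisors are non-negative on surfaces, so the last claim
follows.
\end{proof}

\section{The classes of the five surfaces}\label{sec:classes}

\begin{prop}\label{prop:table}
Up to a positive factor in each row, the intersection numbers are
$$
\begin{array}{r|rrrr|rrr}
 &L^2&LM&M^2&Q&G_1&G_2&G_3\\ \hline
 S_A&1&0&0&0&0&0&0\\
 S_F&0&1&0&0&0&8&0\\
 S_D&0&1&2&-10&24&0&0\\
 \osi{K3+1}&0&0&1&-1&8&0&4\\
 \osi{C4}&0&0&1&7&0&8&12
\end{array}
$$
In particular, $L^2$, $LM$, $M^2$ and $Q$ form a basis of $H^4(\oa,\RR)$.
\end{prop}

\begin{proof}
The last three columns are determined by the first four, and the final
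assertion follows from (A), since the table has rank four.

\emph{The products.} We apply Proposition~\ref{prop:product}. On
$\oa[1]\times C$, for a curve $C\subset\oa[2]$, we have $M^2=Q=0$, while $L^2$
and $LM$ are positive multiples of $L.C$ and $M.C$. Now $M.C_A=0$ and
$L.C_F=0$. Since $L+M$ is ample, $L.C_A$ and $M.C_F$ are positive. This gives
the first two rows. On $B\times\partial\oa[2]$ the class $L$ is a positive
multiple of the fiber $C_F$. So $L^2=0$ and $LM>0$, and then $M^2=2LM$ and
$Q=-10LM$.

\emph{The strata.} In $X$ these are the toric surfaces defined by the stars of
their cones. On them $L=0$ and $M=-D$. Write $D_y$ for the restriction of the
boundary component with generator $y^2$. A linear functional $\ell$ on the
space of quadratic forms gives the usual toric relation $\sum\ell(y^2)D_y=0$.
We suppress the common factor $n$. In both cases below, the maximal cones that
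we list already form a complete fan modulo the given cone, so they make up its
whole star.

The cone $\si{C4}$ is generated by $y_1^2,\dots,y_4^2$, where $\sum y_i=0$.
Adding any two of the three squares $(y_1+y_j)^2$, $j=2,3,4$, gives a maximal
cone. The only linear relation among these seven squares is
$$
 y_1^2+y_2^2+y_3^2+y_4^2=(y_1+y_2)^2+(y_1+y_3)^2+(y_1+y_4)^2.
$$
So the surface is $\PP^2$, and each $D_{y_1+y_j}$ is a line $h$. The functional
that equals $1$ on $y_i^2$ and $(y_1+y_2)^2$, and $0$ on the other five
squares, gives $D_{y_i}=-h$. Hence $M=4h-3h=h$ and $Q=7h^2$.

For $\si{K3+1}$, let $a$ run through the hexagon $\pm x_1$, $\pm x_2$,
$\pm(x_1-x_2)$. Adding $(x_3+a)^2$ and $(x_3+b)^2$, for adjacent vertices $a$
and $b$, gives a maximal cone. Since
$$
 (x_3+a)^2=x_3^2+a^2+2ax_3,
$$
the fan of the surface is the fan over the hexagon. Thus the $e_a:=D_{x_3+a}$
form a cycle of six $(-1)$-curves, and their sum $e$ has $e^2=6$. Now take
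coordinates in the basis formed by the four generators of the cone together
with $x_1x_3$ and $x_2x_3$. These functionals give $D_{x_3}=-e$ and
$D_a=-e_a-e_{-a}$. Hence $M=e+e-e=e$, so $M^2=6$, and
$Q=6+3\cdot(-2)+6\cdot(-1)=-6$.
\end{proof}

\section{The geometry of the boundary components}\label{sec:boundary}

We first describe an intersection $Y=D_1\cap D_2$ of two boundary components of
$X$, with generators $x_1^2$ and $x_2^2$; compare \cite{Ts,EGH}. The map $p_1$
sends $Y$ into a boundary component of $X_2$. Applying (D) again gives a
morphism $r:Y\to X_1$ with $r^*L=L$, defined on the fans by $x_1=x_2=0$.

Let $y^2$ be a further generator of a cone containing $x_1^2$ and $x_2^2$. If
$y$ is independent of $x_1$ and $x_2$, then the three forms are a basis, so the
corresponding component occurs in $r^*D$ with coefficient one. We call such
components \emph{vertical}. Otherwise $y^2=(x_1\pm x_2)^2$, because $y$ extends
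to a basis together with either $x_1$ or $x_2$. Call these two components $D_+$
and $D_-$. They are disjoint on $Y$, because $x_1+x_2$ and $x_1-x_2$ are not
part of a basis. The vertical components add up to $r^*D=12L$, and therefore
\begin{equation}\label{eq:Y}
 M+D_1+D_2+D_++D_-=0\qquad\text{on }Y.
\end{equation}

\begin{prop}\label{prop:nef}
The following hold on $X$.
\begin{enumerate}
\item[(i)] The class $M+D_i$ is nef on $D_i$, and $(M+D_i)(M+D_i-2L)=0$ there.
\item[(ii)] The class $-D_i-D_j$ is nef on $D_i\cap D_j$ for $i\neq j$.
\item[(iii)] The class $M-D_i$ is nef on $D_i$.
\end{enumerate}
\end{prop}

The proof needs one lemma, which is a form of the positivity of the canonical
height.

\begin{lm}\label{lm:theta}
If an irreducible curve $C\subset D_1$ lies in no other boundary component,
then $D_1.C\le0$.
\end{lm}

\begin{proof}
Write $\tau=\left(\begin{smallmatrix}\tau_{11}&z^t\\
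z&\tau'\end{smallmatrix}\right)\in\HH_3$. We may assume that $D_1$ is the
component at $\tau_{11}\to i\infty$. Its open stratum has coordinates
$(\tau',z)\in\HH_2\times\CC^2$, and with our normalization $D_1$ has the local
equation $q=e^{2\pi i\tau_{11}}$ at every level. Choose a point $(\tau'_0,z_0)$
of $C$ in this stratum. For integers $k\geq1$ and $s>2k$ consider
$$
 f(\tau):=\sum_{v\in(k,0,0)+s\ZZ^3}e^{2\pi i\,v^t\tau v}
 =q^{k^2}\Bigl(\,\sum_{w\in s\ZZ^2}e^{2\pi i(w^t\tau'w+2k\,w^tz)}+O(q)\Bigr).
$$
At $(\tau_0',z_0)$ the sum over $w$ tends to $1$ as $s\to\infty$. Fix $s$ so
that it is nonzero.

The function $f$ is a theta constant with rational characteristic, evaluated at
$2s^2\tau$. Hence $f^2$ is a modular form of weight one and some level $m$
\cite[Ch.~II, \S5]{Mu}, and we may take $m$ divisible by $n$. On the level $m$
cover, let $D_1'$ be the component at $\tau_{11}\to i\infty$. Then $f^2$
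defines a section of $L-2k^2D_1'$ that does not vanish at $(\tau'_0,z_0)$.

Let $C'$ be a component of the preimage of $C$ through this point. Then
$(L-2k^2D_1').C'\ge0$. The components over $D_1$ are pairwise disjoint, since
the generators of a cone have distinct labels modulo $n$. So $D_1$ pulls back
to $D_1'$ near $C'$, and we obtain $2k^2D_1.C\le L.C$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nef}]
Part (i) follows from \eqref{eq:p}, (B) and (E).

For (ii), let $C\subset Y=D_1\cap D_2$ be an irreducible curve. By \eqref{eq:Y}
we must show that $(M+D_++D_-).C\ge0$. If $C$ lies in neither $D_+$ nor $D_-$,
all three terms are non-negative. If it lies in one of them, then it misses the
other, and (i) applies.

For (iii), let $C\subset D_i$ be an irreducible curve. If $C$ lies in no other
component, use Lemma~\ref{lm:theta} and the nefness of $M$. If
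$C\subset D_j$ with $j\neq i$, write $M-D_i=(M+D_j)+(-D_i-D_j)$ and use (i)
and~(ii).
\end{proof}

\section{Extremal rays of $\oE_2(\oa)$}\label{sec:extremal}

\begin{prop}\label{prop:G}
The classes $G_1$, $G_2$ and $G_3$ are nef.
\end{prop}

By Proposition~\ref{prop:product} it suffices to test them on an irreducible
surface $S\subset X$ with $S\not\subset P$. We fix such a surface, and read all
relations between codimension two classes as relations between their degrees
on $S$. Put
$$
 H:=M-2L=10L-D,\qquad I:=\{i: S\subset D_i\}.
$$
Then $|I|\le4$. For $j\notin I$ the cycle $D_j.S$ is an effective curve on
$D_j$, so Proposition~\ref{prop:nef} gives
\begin{equation}\label{eq:transverse}
 D_j(M+D_j)\ge0\quad\text{and}\quad D_j(M-D_j)\ge0\qquad\text{for }j\notin I.
\end{equation}

\begin{lm}\label{lm:H}
If a divisor class $A$ is nef on $S$, then $HA\ge0$. In particular
$2LM\le M^2$.
\end{lm}

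\begin{proof}
An irreducible curve in $\oa$ that is not contained in $N(\oa[1]\times\oa[2])$
is the image under $t$ of an irreducible curve not contained in $\Delta_1$. On
the latter, $t^*H=(10\lambda-\delta_0-2\delta_1)+2\delta_1$ has non-negative
degree by (C). So $H.C\geq 0$ for every irreducible curve $C\not\subset P$. Now
$A|_S$ is a limit of ample $\QQ$-divisors, and each of these has a multiple
represented by a curve with no component in $S\cap P$.
\end{proof}

\begin{lm}\label{lm:upper}
We have $G_1\ge0$.
\end{lm}

\begin{proof}
For $i\in I$, both $M+D_i$ and $2M-D_i$ are nef on $S$. Their product gives
$D_i^2\le MD_i+2M^2$. Together with \eqref{eq:transverse}, this shows that for
any set $J$ of indices
\begin{equation}\label{eq:J}
 \sum_{j\in J}D_j^2\le M\sum_{j\in J}D_j+2|I|\,M^2.
\end{equation}
Taking all indices, we get $Q\le 12LM+(2|I|-1)M^2$. This is at most $7M^2$ if
$|I|\le1$, by Lemma~\ref{lm:H}. It is also at most $7M^2$ if $L$ is numerically
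trivial on $S$, since $|I|\le4$.

In the remaining case $S$ lies in some $Y=D_1\cap D_2$, and $r$ maps $S$ onto
the curve $X_1$. A vertical component $D_k$ meets $S$ inside fibers of $r$.
Thus $D_k^2\le0$, by the Hodge index theorem on a resolution of $S$. Applying
\eqref{eq:J} with $J=\{1,2,+,-\}$ and using \eqref{eq:Y}, we obtain
$$
 Q\le D_1^2+D_2^2+D_+^2+D_-^2\le(2|I|-1)M^2\le7M^2.\qedhere
$$
\end{proof}

\begin{lm}\label{lm:lower}
We have $G_2\ge0$.
\end{lm}

\begin{proof}
From $\sum D_j=12L-M$ we get the identity
$$
 G_2=2MH+\sum_jD_j(M+D_j).
$$
The terms with $j\notin I$ are non-negative by \eqref{eq:transverse}. For
$i\in I$, Proposition~\ref{prop:nef}(i) says that $(M+D_i)(H+D_i)=0$, so
$D_i(M+D_i)=-H(M+D_i)$. Therefore
$$
 G_2\ge HA,\qquad\text{where}\quad A:=2M-\sum_{i\in I}(M+D_i).
$$

If $|I|=0$, $1$ or $2$, then $A$ is $2M$, $M-D_1$ or $-D_1-D_2$ respectively.
These classes are nef on $S$ by (B) and Proposition~\ref{prop:nef}, so
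Lemma~\ref{lm:H} applies.

If $|I|=3$, the cone of the generic point of $S$ is $\si{K3}$ or $\si{1+1+1}$.
In the first case we may take $I=\{1,2,+\}$. Then \eqref{eq:Y} gives $A=D_-$,
which is disjoint from $S$. In the second case $L$ is trivial on $S$. Then
$H=M$ is nef on $S$, and $A=\sum_{j\notin I}D_j$ is effective on $S$. In both
cases $HA\ge0$.

If $|I|=4$, then $S$ lies over $\osi{K3+1}$ or $\osi{C4}$, and $G_2\ge0$ by
Proposition~\ref{prop:table}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Lemmas~\ref{lm:upper} and~\ref{lm:lower} treat $G_1$ and $G_2$. Finally,
$G_3=G_2+4MH\ge0$ by Lemma~\ref{lm:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classes $L^2$, $LM$, $G_1$, $G_2$ and $G_3$ are nef. By
Proposition~\ref{prop:table}, each of the five surfaces is annihilated by three
linearly independent ones among them:
$$
\begin{array}{c|c|c|c|c}
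S_A&S_F&S_D&\osi{K3+1}&\osi{C4}\\ \hline
LM,\,G_1,\,G_3&L^2,\,G_1,\,G_3&L^2,\,G_2,\,G_3&L^2,\,LM,\,G_2&L^2,\,LM,\,G_1
\end{array}
$$
Suppose that one of the surfaces is a sum of two effective, or even
pseudoeffective, classes. Then its three nef classes vanish on both summands.
Their common kernel in $H_4(\oa,\RR)\cong\RR^4$ is a line, so both summands are
proportional to the surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Use the pairings with $L^2$, $LM$, $M^2$ and $Q$ as coordinates $(a,b,c,d)$ on
$H_4(\oa,\RR)$. The five nef classes confine $\oE_2(\oa)$ to the cone
$$
 a\ge0,\qquad b\ge0,\qquad -5c\le d\le7c,\qquad d\ge-c-8b.
$$
This cone is the product of the ray of $S_A$ with its face $a=0$. On that face
$c\geq0$, and $c=0$ gives the ray of $S_F$. The slice $c=1$ is the region of
the $(b,d)$-plane with vertices $(0,7)$, $(0,-1)$ and $(\frac12,-5)$ that is
unbounded in the direction $(1,0)$. The vertices represent $\osi{C4}$,
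$\osi{K3+1}$ and $S_D$, and the unbounded direction represents $S_F$. So the
cone is generated by the five effective classes, and it equals both
$\Eff_2(\oa)$ and $\oE_2(\oa)$. The statement about nef classes follows by
duality.
\end{proof}

\section{Further questions}

\begin{rem}[Higher genus]
Grushevsky and Hulek also conjecture that the images of the five surfaces
generate $\oE_2(\oa[g])$ for all $g\ge3$. We do not prove this. Our argument
depends on $g=3$ through the surjectivity of the Torelli map in (C), the
morphisms in (D), and the relation (E). It would be interesting to know whether
analogues of the inequalities \eqref{eq:transverse} hold in higher genus.
\end{rem}

\end{document}
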